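\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Three Kloosterman sums, reciprocity and Voronoi formula]{Three Kloosterman sums, reciprocity and the Voronoi formula for triple products}
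\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwan and Leung deduced the Voronoi formula for a modular form from the Petersson formula and a reciprocity law for a character sum. We extend this law from one Kloosterman sum to a product of three, and prove a matching identity for three Bessel functions. The outcome is an exact formula for the first moment of twisted triple product $L$-functions, valid on the critical line, in which the functional equation holds term by term. It gives spectral proofs of the Voronoi formula in degree eight and of the functional equation of the symmetric cube.
\end{abstract}

\subjclass{11F11, 11F66, 11F72, 11L05}
\keywords{Triple product $L$-function, symmetric cube, Voronoi formula, Petersson trace formula, Kloosterman sum, Siegel series, beyond endoscopy}

\maketitle

\section{Introduction}

\subsection{Character sums and modular forms}

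The Petersson formula expresses Fourier coefficients of cusp forms through the Kloosterman sums
\[
S(n,\ell;c)=\sideset{}{^*}\sum_{d\,(c)} e\Big(\frac{n\bar d+\ell d}{c}\Big),\qquad e(z)=e^{2\pi i z}.
\]
Properties of modular forms should therefore be mirrored by identities of exponential sums. Kwan and Leung \cite{KL1} found the identity behind the Voronoi formula. Up to explicit factors, the finite Fourier transform of $n\mapsto\chi(n)S(n,\ell;c)$ is symmetric in the modulus and the frequency.

A product of $r$ Kloosterman sums has $r$ moduli and only one frequency, so no such exchange is possible for $r>1$. Our first result shows that the frequency still turns into a modulus, namely the denominator of a symmetric matrix.

For a rational symmetric $r\times r$ matrix $X$ put $\den X=[\Z^r+X\Z^r:\Z^r]$. When $r=1$ this is the usual denominator. Let $\ell\in\Z^r$, $c\in\N^r$, $\mu\in\Q^\times$, let $a\in\Z^r$ be primitive, and let $F$ be any function on $\Q/\Z$. Define
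\begin{equation}\label{Kdef}
\mathcal K_F^\ell(\mu,a,c)=\sideset{}{^*}\sum_{d_1\,(c_1),\dots,d_r\,(c_r)}F(\xi)\,e\Big(\sum_j\frac{\ell_jd_j}{c_j}\Big),\qquad \xi=\mu-\sum_j\frac{a_j^2\bar d_j}{c_j}.
\end{equation}
For $F$ of finite support, this is the coefficient of $e(n\mu)$ in $\big(\sum_\xi F(\xi)e(n\xi)\big)\prod_jS(na_j^2,\ell_j;c_j)$. We write $\mathcal K^\ell_{[h]}$ when $F$ is the indicator function of the condition $\den\xi=h$. Whenever $r=3$, we let $\{j,j',j''\}=\{1,2,3\}$.

\begin{thm}\label{thm:char}
Let $y$ be the column vector with entries $y_j=a_j/c_j$, and attach to each term of \eqref{Kdef} the matrix
\begin{equation}\label{Xdef}
X=\diag(d_1/c_1,\dots,d_r/c_r)-\mu^{-1}y\,y^t.
\end{equation}

\noindent{\rm(a)} For every $r\ge1$ we have $\den X=|\mu|\,c_1\cdots c_r\,\den\xi$.

\noindent{\rm(b)} Let $r=1$ and $c,m,q\in\N$. Let $F$ be supported on fractions of denominator $q$, and define $F^\vee$ on the same fractions by $F^\vee(b/q)=F(\bar b/q)$. Then
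\begin{equation}\label{recip1}
\mathcal K_F^\ell\Big(\frac m{qc},1,c\Big)=e\Big(\frac{\ell q}{cm}\Big)\,\mathcal K_{F^\vee}^{-\ell}\Big(\frac c{qm},1,m\Big).
\end{equation}

\noindent{\rm(c)} Let $r=3$, $x\in(\Q^\times)^3$ and $m\in\N$. Then
\begin{equation}\label{recip3}
\sum_{\substack{(\mu,\pm a,c)\\ -y_{j'}y_{j''}/\mu=x_j\ \forall j}}\mathcal K^\ell_{[m/(|\mu|c_1c_2c_3)]}(\mu,a,c)
=e\Big(-\sum_j\ell_j\frac{x_{j'}x_{j''}}{x_j}\Big)\sum_{\den X=m}e\Big(\sum_j\ell_jX_{jj}\Big),
\end{equation}
where $X$ runs over symmetric matrices with $X_{j'j''}=x_j$ and $X_{jj}\in m^{-1}\Z/\Z$.
\end{thm}

Part (b) with $F(b/q)=\bar\chi(b)$ is \cite[Thm.~1.1]{KL1}, once the parts of $c$ and $m$ prime to $q$ are split off by the Chinese remainder theorem. Thus that theorem holds with an arbitrary function in place of the character. The point of part (c) is that the last sum in \eqref{recip3} is periodic in $x$, which cannot be seen from the Kloosterman sums.

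\subsection{Global results}

The use of kernel functions and Poincar\'e series to continue $L$-series goes back to Zagier \cite{Za} and Goldfeld \cite{Go}. Venkatesh \cite{Ve} took up the theme within Langlands' ``beyond endoscopy''. Functional equations have since been derived from the Petersson or Kuznetsov formula for the standard $L$-function of $\mathrm{GL}_2$ \cite{KL1, KL2, Li}, and recently by Deng and Wu \cite{DW} for the untwisted symmetric square in level one. Herman \cite{He} used a product of two trace formulae to study Rankin--Selberg $L$-functions at $s=1$. Sarnak \cite{Sar} pointed out that the direct use of Poisson summation runs into difficulties at the symmetric cube. We treat the triple product, which has degree eight and contains the symmetric cube as a factor.

Fix integers $q>1$ and $k_1,k_2,k_3\ge12$, and put $K=k_1+k_2+k_3$ and $\sigma=\re s$. Let $\chi,\psi_1,\psi_2,\psi_3$ be characters modulo $q$ with $\psi_j(-1)=(-1)^{k_j}$. Set
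\[
\omega=\chi^2\psi_1\psi_2\psi_3,\qquad \chi^*=\chi\bar\omega,\qquad \chi_j=\chi\psi_j,\qquad \chi_I=\chi\prod_{j\in I}\psi_j\quad(I\subset\{1,2,3\}).
\]
Let $M$ be the product of the primes which divide $q/\mathrm{cond}(\chi_I)$ for some $I$. So $M=1$ means that all eight $\chi_I$ are primitive. For $\rho$ modulo $q$ put $G(\rho,n)=\sum_{b\,(q)}\rho(b)e(bn/q)$. For a primitive character $\rho$, let $\epsilon_\rho$ be its Gauss sum divided by the square root of its conductor.

Let $\f=(f_1,f_2,f_3)$, where $f_j=\sum_n\lambda_{f_j}(n)n^{(k_j-1)/2}e(nz)$ lies in the space $S_{k_j}(q,\psi_j)$ of cusp forms for $\Gamma_0(q)$ with nebentypus $\psi_j$. With $\tau_s(n)=\sum_{d\mid n}\omega(d)d^{-2s}$, define for $\sigma>5/2$
\begin{equation}\label{Ldef}
L(s,\f,\chi)=L(4s,\omega^2)\sum_{\substack{a\in\N^3\\ (a_1,a_2,a_3)=1}}\ \sum_{n\ge1}\frac{\chi(n)\tau_s(n)}{n^s}\prod_j\frac{\omega\bar\psi_j(a_j)\,\lambda_{f_j}(na_j^2)}{a_j^{2s}}.
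\end{equation}
For normalized eigenforms this is $L(s,f_1\times f_2\times f_3\times\chi)$ without the Euler factors at $p\mid q$ (Lem.~\ref{lem:cov}). The gamma factor is
\[
\gamma(s)=(2\pi)^{-4s}\,\Gamma\Big(s+\frac{K-3}2\Big)\prod_j\Gamma\Big(s+\frac{K-1}2-k_j\Big).
\]

Let $T(\ell,t)$ be the symmetric matrix with entries $T_{jj}=\ell_j$ and $T_{j'j''}=t_j/2$. For $\ell,t\in\Z^3$, the normalized Siegel series of $T=T(\ell,t)$ is
\begin{equation}\label{Qdef}
\mathcal Q(T,s,\omega)=L(2s+1,\omega)L(4s,\omega^2)\sum_{X\in\Sym_3(\Q/\Z)}\frac{\omega(\den X)\,e(\tr TX)}{(\den X)^{2s+1}}\qquad(\sigma>3/2).
\end{equation}
If $\det T\neq0$, it reduces to a finite sum over the divisors of $4\det T$. For $x\in(\R^\times)^3$ put $u_j=x_{j'}x_{j''}/x_j$ and $\delta=\sgn(x_1x_2x_3)$. For $\ell\in\R_{>0}^3$ define
\begin{align}
\phi_s(\ell,x)&=\frac{\prod_j\sgn(x_j)^{k_j}}{|x_1x_2x_3|^{s}}\,e\Big(-\sum_j\ell_ju_j\Big)\int_0^\infty v^{-s}\prod_jJ_{k_j-1}\Big(4\pi\sqrt{\ell_j|u_j|v}\Big)\,e(-\delta v)\,dv,\label{phidef}\\
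W_s(\ell,t)&=\int_{\R^3}\phi_s(\ell,x)\,e(-t\cdot x)\,dx.\notag
\end{align}
The last integral converges for $1<\sigma<7/2$. It continues to $1/4<\sigma<7/2$ when $\det T(\ell,t)\ne0$. Finally, put $g^\sharp(z)=(\sqrt q\,z)^{-k}g(-1/qz)$ for $g$ of weight $k$. Let $\sum^h$ denote a sum over an orthogonal basis with the weights $\Gamma(k-1)(4\pi)^{1-k}\|g\|^{-2}$.

\begin{thm}\label{thm:exact}
Suppose that $M=1$. Then $L(s,\f,\chi)$ continues holomorphically to $\sigma>1/4$ for every $\f$. For $\ell\in\N^3$ and $1/4<\sigma<7/2$,
\begin{multline}\label{exact}
\sideset{}{^h}\sum_{g_1,g_2,g_3}\overline{\lambda_{g_1}(\ell_1)\lambda_{g_2}(\ell_2)\lambda_{g_3}(\ell_3)}\ L\big(s,(g_1^\sharp,g_2^\sharp,g_3^\sharp),\chi\big)\\
=\frac{2\pi^3\,\epsilon_\chi\epsilon_{\chi_1}\epsilon_{\chi_2}\epsilon_{\chi_3}}{i^K\,q^{s+5/2}}\sum_{t\in\Z^3}\bar\chi_1(t_1)\bar\chi_2(t_2)\bar\chi_3(t_3)\,\mathcal Q\big(T(q\ell,t),s,\omega\big)\,W_s(\ell,t/q),
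\end{multline}
where $g_j$ runs over a basis of $S_{k_j}(q,\bar\psi_j)$. The series converges absolutely and involves only nonsingular matrices.
\end{thm}

All terms on the right of \eqref{exact} satisfy the same functional equation. We can exploit this for imprimitive characters too. If $\rho$ modulo $q$ is induced by the primitive character $\rho^0$ modulo $q_0$, and $\theta$ is completely multiplicative and non-vanishing on the divisors of $q/q_0$, put
\begin{equation}\label{Edef}
E_s(\rho,\theta)=\frac{\epsilon_{\rho^0}\,q_0^{1/2-s}}{\theta(q/q_0)}\prod_{p\mid q/q_0}\frac{1-\rho^0(p)\theta(p)p^{-s}}{1-\bar\rho^0(p)\theta(p)^{-1}p^{s-1}}.
\end{equation}

\begin{thm}\label{thm:FE}
Suppose that for each prime $p\mid M$ there are numbers $\kappa_j(p)\neq0$ with $\lambda_{f_j}(pn)=\kappa_j(p)\lambda_{f_j}(n)$ for all $n$. Put $\theta_I(p)=\prod_{j\notin I}\kappa_j(p)\prod_{j\in I}\kappa_j(p)^{-1}$. Then $L(s,\f,\chi)$ is meromorphic on $\C$, and
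\begin{equation}\label{FE}
L(s,\f,\chi)=(-1)^{K+1}\prod_IE_s(\chi_I,\theta_I)\cdot\frac{\gamma(1-s)}{\gamma(s)}\,L(1-s,\f,\chi^*).
\end{equation}
If $M=1$, then $L(s,\f,\chi)$ is entire and of polynomial growth in vertical strips.
\end{thm}

In level one, the setting of \cite{KL1}, no hypothesis remains.

\begin{cor}\label{cor:Vor}
Let $f_1,f_2,f_3$ be normalized cuspidal eigenforms of level $1$ and any weights, and let $\chi$ be primitive modulo $q\ge1$. Then $L(s,f_1\times f_2\times f_3\times\chi)=\sum_n A(n)\chi(n)n^{-s}$ is entire, and
\begin{equation}\label{FE1}
L(s,f_1\times f_2\times f_3\times\chi)=-\epsilon_\chi^8\,q^{4-8s}\,\frac{\gamma(1-s)}{\gamma(s)}\,L(1-s,f_1\times f_2\times f_3\times\bar\chi).
\end{equation}
For $g\in C_c^\infty(0,\infty)$ with Mellin transform $\widetilde g$,
\begin{equation}\label{Vor}
\sum_{n\ge1}A(n)\chi(n)g(n)=-\frac{\epsilon_\chi^8}{q^4}\sum_{n\ge1}A(n)\bar\chi(n)\int_{(-2)}\widetilde g(s)\,\frac{\gamma(1-s)}{\gamma(s)}\Big(\frac n{q^8}\Big)^{s-1}\frac{ds}{2\pi i}.
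\end{equation}
\end{cor}

\begin{cor}\label{cor:cube}
Let $f$ be a normalized cuspidal eigenform of level $1$ and weight $k$, and let $\chi$ be primitive modulo $q\ge1$. Then
\[
\Lambda_3(s,\chi)=\Big(\frac q{2\pi}\Big)^{2s}\Gamma\Big(s+\frac{k-1}2\Big)\Gamma\Big(s+\frac{3(k-1)}2\Big)L(s,\operatorname{sym}^3f\times\chi)
\]
is meromorphic on $\C$, and $\Lambda_3(s,\chi)=-\epsilon_\chi^4\,\Lambda_3(1-s,\bar\chi)$.
\end{cor}

\begin{remark}
The functional equation of the triple product is due to Garrett \cite{Ga} and Piatetski-Shapiro--Rallis \cite{PSR}. For the symmetric cube see \cite{Sha, KS}. In Thm.~\ref{thm:FE} and its corollaries the novelty lies, as in \cite{KL1}, in the derivation from the trace formula. As far as we know, the identities \eqref{recip3} and \eqref{exact} are new. At critical points and for balanced weights, finite formulae akin to \eqref{exact} follow from Garrett's method \cite{Sat, BP}.
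\end{remark}

\begin{remark}
We use neither Garrett's integral nor the analytic theory of Eisenstein series, but the argument is guided by them. The matrices \eqref{Xdef} lie in the open orbit which underlies Garrett's unfolding. Prop.~\ref{prop:Weber} below is a form of the archimedean local functional equation studied in \cite{PSR, Ik}. Twisting the off-diagonal entries of $T$ by characters is an idea of B\"ocherer and Panchishkin \cite{BP}.
\end{remark}

\begin{remark}
After twisting and $p$-stabilization, Thm.~\ref{thm:FE} applies to newforms of any level and nebentypus, provided that $\chi$ is sufficiently ramified wherever one of them is supercuspidal. We do not reach the remaining supercuspidal cases, weights below $12$, Maass forms, or the holomorphy of the symmetric cube. The method also stops at three factors. For $r\ge4$ the matrices \eqref{Xdef} lie on a subvariety of dimension $2r<r(r+1)/2$, and Step~4 below is not available.
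\end{remark}

\subsection{A road map for Theorems \ref{thm:exact} and \ref{thm:FE}}

\subsubsection{Four Poisson summations}
In Sect.~\ref{sec:stage} we insert three Petersson formulae into \eqref{Ldef} and apply Poisson summation in $n$. The phase in \eqref{recip3} is absorbed by $\phi_s$. What is left of the character sum is periodic in $x$, so we can apply Poisson summation in $x_1,x_2,x_3$ as well. This produces $\mathcal Q$ and $W_s$.

\subsubsection{Two dualities}
Put $\eta(T)=-1$ if $T$ is definite and $\eta(T)=1$ otherwise. The arithmetic duality is Katsurada's functional equation for $\mathcal Q$. It exchanges a divisor $m$ of $4\det T$ with the complementary divisor, with sign $\eta(T)$. The archimedean duality takes the place of Weber's integral and is proved in Sect.~\ref{sec:arch}.

\begin{prop}\label{prop:Weber}
If $\ell\in\R_{>0}^3$ and $T=T(\ell,t)$ is nonsingular, then for $1/4<\sigma<3/4$,
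\[
W_s(\ell,t)=-\eta(T)\,\sgn(\det T)^K\,|4\det T|^{2s-1}\,\frac{\gamma(1-s)}{\gamma(s)}\,W_{1-s}(\ell,t).
\]
\end{prop}

The signs and the powers of $\det T$ in the two dualities cancel.

\subsubsection{Degenerate terms}
In \cite{KL1, DW}, the diagonal terms are matched with zero frequencies or singular terms. With three trace formulae there would be many such terms. We avoid them by using the Petersson formula for the cusps $0$ and $\infty$ of $\Gamma_0(q)$, even for forms of level one. It has no diagonal term, and the characters exclude $\mu=0$ and $\det T=0$. For imprimitive characters, a difference operator in $\ell$ removes the singular $T$ (Sect.~\ref{sec:back}). Local support conditions serve a similar purpose in \cite{GL}. The estimates which carry the $t$-sum across the critical line are in App.~\ref{app}.

\section{Preliminaries}

For $n,\ell\ge1$ put
\[
\Delta_j(n,\ell)=\sum_{(c,q)=1}\frac{\psi_j(c)}c\,S(n\bar q,\ell;c)\,J_{k_j-1}\Big(\frac{4\pi}c\sqrt{\frac{n\ell}q}\Big).
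\]
The next lemma is the expansion at the cusp $0$ of the $\ell$-th Poincar\'e series in $S_{k_j}(q,\bar\psi_j)$; see \cite[Chp.~3]{Iw}.

\begin{lemma}[Petersson trace formula]\label{lem:Pet}
With $g$ running over an orthogonal basis of $S_{k_j}(q,\bar\psi_j)$,
\[
\sideset{}{^h}\sum_g\overline{\lambda_g(\ell)}\,\lambda_{g^\sharp}(n)=2\pi i^{-k_j}q^{-1/2}\Delta_j(n,\ell).
\]
\end{lemma}

The sequences $\lambda_g$ are linearly independent, and the $g^\sharp$ span $S_{k_j}(q,\psi_j)$. Hence every $\lambda_{f_j}$ is a finite linear combination of the sequences $\Delta_j(\cdot,\ell)$. From the definition,
\begin{equation}\label{shift}
\Delta_j(pn,\ell)=\Delta_j(n,p\ell)\qquad(p\mid q).
\end{equation}

\begin{lemma}\label{lem:cov}
Let $U_n(z)=z^n+z^{n-2}+\dots+z^{-n}$. Then
\[
\prod_{\pm,\pm,\pm}\big(1-Yz_1^{\pm1}z_2^{\pm1}z_3^{\pm1}\big)^{-1}=\frac1{1-Y^4}\sum_{m,n\ge0}\ \sum_{\min(b_1,b_2,b_3)=0}Y^{m+3n+2(b_1+b_2+b_3)}\prod_jU_{m+n+2b_j}(z_j).
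\]
\end{lemma}

This restates Le Paige's theorem on the covariants of a binary trilinear form \cite{LP}; see also \cite{LTT}. They are generated by the form, three quadratic covariants, a cubic trilinear covariant and a quartic invariant. The only relation expresses the product of the three quadratic covariants through the other generators. Take $Y=\chi(p)p^{-s}\prod_j\psi_j(p)^{1/2}$, and let $\psi_j(p)^{1/2}z_j^{\pm1}$ be the Satake parameters of $f_j$. Then the right side is the Euler factor of \eqref{Ldef} at $p\nmid q$.

Let $\rho,\rho^0,q_0$ be as in \eqref{Edef}. We have $G(\rho,nt)=\bar\rho(t)G(\rho,n)$ for $(t,q)=1$. The evaluation of imprimitive Gauss sums \cite[Lem.~3.1.3]{Mi} gives, for completely multiplicative $z$, the formal identity
\begin{equation}\label{Gauss}
\sum_{n\mid q^\infty}G(\rho,n)\frac{z(n)}n=\epsilon_{\rho^0}\sqrt{q_0}\ z(q/q_0)\prod_{p\mid q/q_0}\frac{1-\rho^0(p)z(p)^{-1}}{1-\bar\rho^0(p)z(p)/p}.
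\end{equation}
For $z(n)=n^s/\theta(n)$ the right side is $q^sE_s(\rho,\theta)$. Note also that
\begin{equation}\label{Einv}
E_s(\rho,\theta)\,E_{1-s}(\bar\rho,\theta^{-1})=\rho(-1).
\end{equation}

The sum in \eqref{Qdef} converges absolutely for $\sigma>3/2$. It is the product over $p\nmid q$ of the local series
\[
b_p(T,Y)=\sum_{X\in\Sym_3(\Z[1/p]/\Z)}e(\tr TX)\,Y^{\ord_p\den X}
\]
at $Y=\omega(p)p^{-2s-1}$. The following local result is in \cite{Ka} and \cite[Sect.~2, Prop.~2.1]{IK}.

\begin{lemma}\label{lem:Siegel}
Let $D=4\det T\ne0$. Then $b_p(T,Y)=(1-Y)(1-p^2Y^2)Q_p(T,Y)$ for a polynomial $Q_p$, and
\[
Q_p(T,Y)=\eta_p(T)\,(p^2Y)^{\ord_pD}\,Q_p(T,p^{-4}Y^{-1}),
\]
where $\eta_p(T)=1$ if $T$ is isotropic over $\Q_p$, and $\eta_p(T)=-1$ otherwise.
\end{lemma}

We have $\eta_p(T)=1$ for $p\nmid D$, and $\prod_p\eta_p(T)=\eta(T)$ by Hilbert reciprocity. Therefore
\begin{equation}\label{QFE}
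\mathcal Q(T,s,\omega)=\eta(T)\,\omega(|D|)\,|D|^{1-2s}\,\mathcal Q(T,1-s,\bar\omega)\qquad\text{if }(D,q)=1.
\end{equation}

On $\mathbb S=\Sym_3(\R)$ we use the Fourier transform $\widehat\Phi(T)=\int\Phi(X)e(-\tr TX)\,dX$, where $dX$ is Lebesgue measure in the six entries. For $X\in\mathbb S$ put
\[
N=\det(1-iX),\qquad S=(1+iX)(1-iX)^{-1},\qquad \Xi_{\alpha,\beta}(X)=N^{-\alpha}\,\overline N^{\,-\beta},
\]
with $\log N=\tr\log(1-iX)$. The map $X\mapsto S$ identifies $\mathbb S$ with a dense open subset of the compact manifold $\mathcal L$ of unitary symmetric matrices. Write
\[
\nu=\alpha+\beta-2,\qquad \alpha'=2-\beta=\alpha-\nu,\qquad\beta'=2-\alpha=\beta-\nu.
\]

\begin{lemma}[Shimura {\cite[Sect.~4, Thm.~4.2]{Shi}}]\label{lem:Shi}
Let $T$ be nonsingular with $n$ positive eigenvalues. Then $\widehat\Xi_{\alpha,\beta}(T)$, defined for $\re(\alpha+\beta)>3$, continues to $\C^2$, and
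\[
\widehat\Xi_{\alpha,\beta}(T)=m_n\,|\pi^3\det T|^\nu\,\widehat\Xi_{\alpha',\beta'}(T),\qquad m_n=\prod_{0\le h<n}\frac{\Gamma(\alpha'-h/2)}{\Gamma(\alpha-h/2)}\prod_{0\le h<3-n}\frac{\Gamma(\beta'-h/2)}{\Gamma(\beta-h/2)}.
\]
\end{lemma}

Suppose that $\re(\alpha+\beta)=2$ and $\alpha-\beta\in\R$. The degenerate principal series $\pi_{\alpha,\beta}$ is a unitary representation of the universal cover of $\mathrm{Sp}_6(\R)$ on $L^2(\mathbb S)$. We need three standard properties; see \cite{Sah}.
\begin{enumerate}
\item[(P1)] On a compactly supported $\Phi$, an element close to $1$ with inverse $\left(\begin{smallmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{smallmatrix}\right)$ acts by $\Phi\mapsto\det(\mathsf CX+\mathsf D)^{-\alpha-\beta}\,\Phi\big((\mathsf AX+\mathsf B)(\mathsf CX+\mathsf D)^{-1}\big)$.
\item[(P2)] The preimage of $\mathrm U(3)$ acts on $\Xi_{\alpha,\beta}$ by a character depending only on $\alpha-\beta$. For $\varphi\in C^1(\mathcal L)$, the product $\Xi_{\alpha,\beta}\,\varphi$ is a $C^1$-vector.
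\item[(P3)] If $\alpha\notin\R$, then $\pi_{\alpha,\beta}$ is irreducible.
\end{enumerate}

\section{Setting the stage: Petersson--Poisson--Reciprocity--Poisson}\label{sec:stage}

In this section $M$ is arbitrary and $5/2<\sigma<7/2$. Let $Z_s(\f)$ be the series \eqref{Ldef} with $\chi(n)$ replaced by $G(\bar\chi,n)$. Let $Z_s(\ell)$ be its value when $\lambda_{f_j}=\Delta_j(\cdot,\ell_j)$. Put
\[
H_s(\ell,t)=\mathcal Q\big(T(q\ell,t),s,\omega\big)\,W_s(\ell,t/q).
\]

\begin{prop}\label{prop:master}
For $\ell\in\N^3$,
\[
Z_s(\ell)=\frac{\chi(-1)}{4q^{2+s}}\sum_{t\in\Z^3}G(\chi_1,t_1)G(\chi_2,t_2)G(\chi_3,t_3)\,H_s(\ell,t).
\]
\end{prop}

The proof uses Thm.~\ref{thm:char} and Lem.~\ref{lem:W}, whose proofs do not depend on this section. Let $\Z_{(q)}$ be the ring of rationals with denominator prime to $q$. Characters modulo $q$ extend to it. We abbreviate $\mathcal N(s)=L(2s+1,\omega)L(4s,\omega^2)$.

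\subsection{Step 1: Three Petersson formulae}
Each class $\xi\in\Z_{(q)}/q\Z$ is uniquely of the form $b+qb'/h$, with $b$ modulo $q$ and $b'$ a reduced class modulo $h=\den\xi$. So Ramanujan's expansion of the divisor function gives
\begin{equation}\label{Ram}
G(\bar\chi,n)\tau_s(n)=L(2s+1,\omega)\sum_{\xi\in\Z_{(q)}/q\Z}\bar\chi(\xi)F(\xi)\,e\Big(\frac{n\xi}q\Big),\qquad F(\xi)=\frac{\omega(\den\xi)}{(\den\xi)^{2s+1}}.
\end{equation}
Open the Kloosterman sums in $\Delta_j(na_j^2,\ell_j)$, choosing the inverse $\bar d_j$ of $d_j$ modulo $c_j$ to be divisible by $q$:
\[
S(na_j^2\bar q,\ell_j;c_j)=\sideset{}{^*}\sum_{d_j\,(c_j)}e\Big(\frac{\ell_jd_j}{c_j}+\frac nq\cdot\frac{a_j^2\bar d_j}{c_j}\Big).
\]
The sum over $c_j$ and $d_j$, taken with absolute values, is $O(a_j\sqrt n)$. Hence the sum over all of $a,n,\xi,c,d$ converges absolutely for $\sigma>5/2$. The additive characters in $n$ combine to $e(n\mu/q)$, where $\mu=\xi+\sum_ja_j^2\bar d_j/c_j$ is defined modulo $q\Z$. By our choice of inverses, $\bar\chi(\xi)=\bar\chi(\mu)$.

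\subsection{Step 2: Poisson summation}
Let $y_j=a_j/c_j$. Put $\mathcal J(v)=v^{-s}\prod_jJ_{k_j-1}(4\pi y_j\sqrt{\ell_jv})$ for $v>0$, and $\mathcal J(v)=0$ otherwise. This function is $C^2$, and it is $O((1+|v|)^{-\sigma})$ together with its first two derivatives. Thus
\[
\sum_{n}\mathcal J\Big(\frac nq\Big)e\Big(\frac{n\mu}q\Big)=q\sum_{\mu'\in\mu+q\Z}\int_0^\infty\mathcal J(v)e(\mu'v)\,dv.
\]
As $\xi$ varies, $\mu'$ runs once through $\Z_{(q)}$. We obtain
\begin{equation}\label{afterP}
Z_s(\ell)=\mathcal N(s)\,q^{1-s}\sum_{a,c}\ \sum_{\mu\in\Z_{(q)}^\times}\bar\chi(\mu)\prod_j\frac{\omega\bar\psi_j(a_j)\psi_j(c_j)}{a_j^{2s}c_j}\cdot\mathcal K_F^\ell(\mu,a,c)\int_0^\infty\mathcal J(v)e(\mu v)\,dv.
\end{equation}

\subsection{Step 3: Reciprocity}
Put $x_j=-y_{j'}y_{j''}/\mu$. Then
\[
u_j=-y_j^2/\mu,\qquad\sgn x_j=\delta=-\sgn\mu,\qquad|x_1x_2x_3|=(y_1y_2y_3)^2|\mu|^{-3}.
\]
The substitution $v\mapsto v/|\mu|$ gives
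\[
\prod_j\frac1{a_j^{2s}c_j}\cdot\int_0^\infty\mathcal J(v)e(\mu v)\,dv=\frac{\delta^K\,e\big(\sum_j\ell_ju_j\big)\,\phi_s(\ell,x)}{(|\mu|c_1c_2c_3)^{2s+1}}.
\]
Since $\chi_{j'}\chi_{j''}=\omega\bar\psi_j$, $\chi_1\chi_2\chi_3=\chi\omega$ and $\omega(-1)=(-1)^K$, we also have
\[
\bar\chi(\mu)\prod_j\omega\bar\psi_j(a_j)\psi_j(c_j)=\chi(-1)\,\delta^K\,\omega(|\mu|c_1c_2c_3)\prod_j\chi_j(x_j).
\]
Changing the sign of one $a_j$ changes the signs of two of the $x_j$, which does not affect $\phi_s(\ell,x)\prod_j\chi_j(x_j)$. At the cost of a factor $1/4$, we may therefore let $\pm a$ run over vectors with arbitrary signs.

In \eqref{afterP} all of $a_j,c_j,\mu$ are units of $\Z_{(q)}$. So the $x_j$ are units, and the matrix \eqref{Xdef} has denominator prime to $q$. Conversely, these two conditions imply that $d_j/c_j=X_{jj}-u_j$ lies in $\Z_{(q)}$. As $a$ is primitive and proportional to $(c_j/x_j)_j$, they force $a_j,c_j,\mu$ to be units. Applying \eqref{recip3} for each $m$ prime to $q$, we get
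\begin{equation}\label{afterR}
Z_s(\ell)=\frac{\chi(-1)}4\,\mathcal N(s)\,q^{1-s}\sum_{x\in\Z_{(q)}^3}\phi_s(\ell,x)\prod_j\chi_j(x_j)\sum_{\substack{X_{jj}\in\Z_{(q)}/\Z\\ X_{j'j''}=x_j}}\frac{\omega(\den X)}{(\den X)^{2s+1}}\,e\Big(\sum_j\ell_jX_{jj}\Big).
\end{equation}
By Lem.~\ref{lem:W}(a) and the convergence of \eqref{Qdef}, this sum converges absolutely. The terms on the two sides of \eqref{recip3} correspond bijectively (Sect.~\ref{sec:local}), so the rearrangement is justified.

\subsection{Step 4: Poisson summation in three variables}
Apart from $\phi_s$, the summand in \eqref{afterR} depends on $x$ only modulo $q\Z^3$. By Lem.~\ref{lem:W},
\[
\sum_{x'\in x+q\Z^3}\phi_s(\ell,x')=q^{-3}\sum_{t\in\Z^3}W_s(\ell,t/q)\,e(t\cdot x/q).
\]
Write $X=X^0+qX^1$, where $X^1\in\Sym_3(\Z_{(q)}/\Z)$, and $X^0$ has zero diagonal and off-diagonal entries $b_j$ modulo $q$. Then $\den X=\den X^1$ and $\chi_j(x_j)=\chi_j(b_j)$, while
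\[
e\Big(\sum_j\ell_jX_{jj}+\frac{t\cdot x}q\Big)=e\Big(\frac{t\cdot b}q\Big)\,e\big(\tr T(q\ell,t)X^1\big).
\]
The sum over $b$ gives the three Gauss sums. The sum over $X^1$, multiplied by $\mathcal N(s)$, gives $\mathcal Q$. This proves Prop.~\ref{prop:master}.

\section{Step 5: An identity for three Bessel functions}\label{sec:arch}

\subsection{Step 5.1: A closed formula}
For $X\in\mathbb S$ write $x_j=X_{j'j''}$ and $S_j=S_{j'j''}$, and put $\Theta=S_1S_2S_3/\det S$. If $x_1x_2x_3\ne0$, let
\[
z_j=X_{jj}-u_j+i,\qquad\Omega=\delta+\sum_j|u_j|/z_j.
\]
Then $\re(i\Omega)>0$. The matrix $X+i$ is $\diag(z_j)$ plus a matrix of rank one with diagonal $(u_j)$, so $N=i\delta\,\Omega\,z_1z_2z_3$. From $S=2(1-iX)^{-1}-1$ and $\det S=\overline N/N$ we find
\begin{equation}\label{SjTheta}
S_j=\frac{2x_jz_j}N=\frac{2\big(x_j(X_{jj}+i)-x_{j'}x_{j''}\big)}N,\qquad\Theta=\frac{8|x_1x_2x_3|}{i\Omega\,|N|^2}.
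\end{equation}
By continuity, $\re\Theta\ge0$ on all of $\mathcal L$. Using the principal power of $\Theta$, define
\[
\Phi_{\alpha,\beta}=\Xi_{\alpha,\beta}\,\varphi_\beta,\qquad\varphi_\beta=\Theta^{-\beta}\,S_1^{-k_1}S_2^{-k_2}S_3^{-k_3},
\]
and set $\varphi_\beta=0$ where $S_1S_2S_3=0$.

\begin{lemma}\label{lem:closed}
Let $1/4<\sigma<7/2$, $w=(K-1)/2-s$ and $x_1x_2x_3\ne0$. Then
\begin{equation}\label{closed}
\Phi_s(X):=\int_{\R_{>0}^3}\phi_s(\ell,x)\prod_j\ell_j^{\frac{k_j-1}2}e\big(\ell_j(X_{jj}+i)\big)\,d\ell=\frac{(2i)^K\,\Gamma(w)}{(2\pi)^3(16\pi)^w}\,\Phi_{K-w,\,-w}(X).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{phidef}. The fourfold integral converges absolutely. For $b>0$ and $\im z>0$ we have \cite[Sect.~13.3]{Wa}
\[
\int_0^\infty\ell^{\frac{k-1}2}J_{k-1}(4\pi\sqrt{\ell b})\,e(\ell z)\,d\ell=\frac1{2\pi}(-iz)^{-k}\,b^{\frac{k-1}2}\,e(-b/z).
\]
Apply this with $z=z_j$ and $b=|u_j|v$. What remains is $\int_0^\infty v^{w-1}e(-\Omega v)\,dv=\Gamma(w)(2\pi i\Omega)^{-w}$. Since $|x_1x_2x_3|^{-s}\prod_j|u_j|^{(k_j-1)/2}=\prod_j|x_j|^{w-k_j}$, we obtain
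\[
\Phi_s(X)=(2\pi)^{-3-w}\,\Gamma(w)\Big(\frac{|x_1x_2x_3|}{i\Omega}\Big)^w\prod_j(-ix_jz_j)^{-k_j}.
\]
Now use \eqref{SjTheta}.
\end{proof}

By Fourier inversion in $\ell$ and the bounds of Lem.~\ref{lem:Phi}, for $1<\sigma<7/2$ we have
\begin{equation}\label{PhiW}
\widehat\Phi_s\big(T(\ell,t)\big)=W_s(\ell,t)\prod_j\ell_j^{\frac{k_j-1}2}e^{-2\pi\ell_j}.
\end{equation}
This formula defines the continuation of $W_s$. To prove Prop.~\ref{prop:Weber}, it suffices to take $\sigma=1/2$ and $s\neq1/2$. We introduce a real parameter $b\ge0$ and set
\begin{equation}\label{deform}
\alpha=K-w+b,\qquad\beta=-w-b.
\end{equation}
Then $\nu=2s-1$, and $(\alpha',\beta')=(\bar\alpha,\bar\beta)$ is obtained by replacing $s$ with $1-s$. The case we need is $b=0$.

\subsection{Step 5.2: Proportionality}
Let $\mathcal M$ be the Fourier multiplier with symbol $m_n|\pi^3\det T|^\nu$. It is unitary on $L^2(\mathbb S)$. By Lem.~\ref{lem:Shi} and Lem.~\ref{lem:Phi}(c), we have $\mathcal M\Xi_{\alpha',\beta'}=\Xi_{\alpha,\beta}$.

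We claim that $\mathcal M$ intertwines $\pi_{\alpha',\beta'}$ with $\pi_{\alpha,\beta}$. Consider the subgroup acting by $\Phi\mapsto(\det g)^{\alpha+\beta}\Phi(gXg^t+B)$, where $B\in\mathbb S$ and $g$ is triangular with positive diagonal. For this subgroup the claim follows from the homogeneity of the symbol. By the Iwasawa decomposition and (P2), we then have $\mathcal M\pi_{\alpha',\beta'}(g)\Xi_{\alpha',\beta'}=\pi_{\alpha,\beta}(g)\Xi_{\alpha,\beta}$ for every $g$ in the group. These vectors span a dense subspace by (P3), and the claim follows.

By (P1), the Lie algebra $\mathfrak{sp}_6(\C)$ acts by first order differential operators. The Cayley transform $X\mapsto S$ is a complex symplectic similitude whose automorphy factor is $N$. So if $\Phi=N^{-\alpha-\beta}\Psi$, the operators act on $\Psi$ by the same formulae in the variable $S$. In particular, there are six elements of $\mathfrak{sp}_6(\C)$, independent of $\alpha$ and $\beta$, which act on $\Psi$ as
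\[
\mathsf e_j=\frac\partial{\partial S_{jj}},\qquad\mathsf h_j=2S_{jj}\frac\partial{\partial S_{jj}}+S_{j'}\frac\partial{\partial S_{j'}}+S_{j''}\frac\partial{\partial S_{j''}}+\alpha+\beta.
\]
Here the derivatives are the complex vector fields on $\mathbb S$ dual to the frame $dS_{jj},dS_j$.

Let $U\subset\mathbb S$ be the set where $S_1S_2S_3\ne0$. By \eqref{SjTheta}, its complement consists of the three subspaces $x_{j'}=x_{j''}=0$ of codimension two. Thus $U$ is connected. For $\Phi=\Phi_{\alpha,\beta}$, the function $\Psi$ is locally on $U$ a branch of $\prod_jS_j^{-\beta-k_j}$. Hence
\begin{equation}\label{PDE}
\mathsf e_j\Phi=0,\qquad\mathsf h_j\Phi=(\alpha-\beta-K+k_j)\Phi\qquad(j=1,2,3).
\end{equation}
By Lem.~\ref{lem:Phi}(a) and (P2), $\Phi_{\alpha',\beta'}$ is a $C^1$-vector of $\pi_{\alpha',\beta'}$. It satisfies \eqref{PDE} in that representation, because $\alpha'-\beta'=\alpha-\beta$. So $\mathcal M\Phi_{\alpha',\beta'}$ satisfies \eqref{PDE} in $\pi_{\alpha,\beta}$, and in particular as a distribution.

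The quotient $\mathcal M\Phi_{\alpha',\beta'}/\Phi_{\alpha,\beta}$ is therefore annihilated on $U$ by the vector field parts of the $\mathsf e_j$ and $\mathsf h_j$. These span the complexified tangent space at each point of $U$. The quotient is thus a constant, which is nonzero as $\mathcal M$ is unitary. We conclude that for some $C=C(\alpha,\beta)$ and all nonsingular $T$,
\begin{equation}\label{prop}
\widehat\Phi_{\alpha,\beta}(T)=C\,m_n\,|\pi^3\det T|^\nu\,\widehat\Phi_{\alpha',\beta'}(T).
\end{equation}

\subsection{Step 5.3: The constant}
Suppose first that $b$ is so large that $\re(-\beta-k_j)\ge0$ for all $j$. Let $\Phi^\varepsilon_{\alpha,\beta}$ be obtained from $\Phi_{\alpha,\beta}$ by replacing $x$ with $\varepsilon x$ and multiplying by $\varepsilon^{3\beta+K}$. By \eqref{SjTheta}, these functions are bounded by a fixed polynomial in $X$ for $0<\varepsilon\le1$. As $\varepsilon\to0$ they tend almost everywhere, and hence as tempered distributions, to
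\begin{equation}\label{limit}
(2i)^{-K}\,8^{-\beta}\,e^{\pi i\delta\beta/2}\prod_j|x_j|^{-\beta}x_j^{-k_j}\,(1-iX_{jj})^{-k_j-2b}.
\end{equation}
Put $\zeta=e^{\pi i(\beta-1)/2}$. On $t>0$ we have, in the sense of distributions,
\[
\int_{\pm x>0}|x|^{-\beta}x^{-k}e(-tx)\,dx=i^k\zeta^{\pm1}\,\Gamma(1-\beta-k)\,(2\pi t)^{\beta+k-1}.
\]
Since $e^{\pi i\delta\beta/2}=(i\zeta)^\delta$, the eight octants together contribute the factor
\[
i\zeta(\zeta^3+3\zeta^{-1})+(i\zeta)^{-1}(\zeta^{-3}+3\zeta)=-2\sin2\pi\beta.
\]
So where all $\ell_j$ and $t_j$ are positive, the Fourier transform of \eqref{limit} at $T(\ell,t)$ is
\[
8^{-\beta}\sin(2\pi\beta)\prod_j\Gamma(1-\beta-k_j)(2\pi t_j)^{\beta+k_j-1}
\]
times a nonzero function of $\ell$, which is the same for $(\alpha',\beta')$.

The rescaled functions satisfy \eqref{prop} with the symbol evaluated at $T(\varepsilon\ell,t)$. The matrix $T(0,t)$ has determinant $t_1t_2t_3/4>0$ and trace zero, so $n=1$. Letting $\varepsilon\to0$ and using $\sin2\pi\beta'=-\sin2\pi\alpha$, we get
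\[
C\,m_1=-4^\nu\,\frac{\sin2\pi\beta}{\sin2\pi\alpha}\prod_j\frac{\Gamma(1-\beta-k_j)}{\Gamma(1-\beta'-k_j)}.
\]
The reflection formula gives $m_2/m_1=\cos\pi\alpha/\cos\pi\beta$ and $m_3/m_2=-\sin\pi\alpha/\sin\pi\beta$. Hence for $n\ge1$,
\begin{equation}\label{general}
\widehat\Phi_{\alpha,\beta}(T)=\varpi_n\,|4\pi^3\det T|^\nu\prod_j\frac{\Gamma(1-\beta-k_j)}{\Gamma(1-\beta'-k_j)}\cdot\widehat\Phi_{\alpha',\beta'}(T),
\end{equation}
where
\[
\varpi_1=-\frac{\sin2\pi\beta}{\sin2\pi\alpha},\qquad\varpi_2=-\frac{\sin\pi\beta}{\sin\pi\alpha},\qquad\varpi_3=1.
\]

Both sides of \eqref{general} are analytic in $b\ge0$, by Lem.~\ref{lem:Phi}(c) and because $s\notin\R$. So it also holds for $b=0$. There $\alpha-\beta=K$, which gives $\varpi_n=-\eta(T)\sgn(\det T)^K$. The constants in \eqref{closed} for $s$ and $1-s$ have ratio $(16\pi)^\nu\Gamma(w)/\Gamma(w+\nu)$, and
\[
(2\pi)^{4\nu}\frac{\Gamma(w)}{\Gamma(w+\nu)}\prod_j\frac{\Gamma(1+w-k_j)}{\Gamma(1+w+\nu-k_j)}=\frac{\gamma(1-s)}{\gamma(s)}.
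\]
Since $\ell_j>0$ forces $n\ge1$, Prop.~\ref{prop:Weber} now follows from \eqref{PhiW}.

\section{Analysis of the character sums: proof of Theorem \ref{thm:char}}\label{sec:local}

\noindent\underline{Part (a).} The number $\den X$ is the index in $\Z^r$ of $\Lambda=\{n\in\Z^r:Xn\in\Z^r\}$. For $n\in\Z^r$ put $z=\mu^{-1}\sum_ja_jn_j/c_j$, so that
\[
(Xn)_j=(d_jn_j-a_jz)/c_j.
\]
Let $n\in\Lambda$. Then every $a_jz$ is an integer, so $z\in\Z$ because $a$ is primitive. Thus $n_j=\bar d_ja_jz+c_jv_j$ with $v\in\Z^r$, and the definition of $z$ becomes $\xi z=a\cdot v$. Write $\xi=b/h$ in lowest terms. Then $z=hz'$ with $z'\in\Z$ and $bz'=a\cdot v$. Conversely, every integral solution $(v,z')$ of this equation gives an element $n\in\Lambda$.

Consider the endomorphism of $\Z^{r+1}$ given by
\[
(v,z')\mapsto\big((c_jv_j+h\bar d_ja_jz')_j,\ bz'-a\cdot v\big).
\]
Its last coordinate is onto $\Z$, and its image meets $\Z^r\times\{0\}$ in $\Lambda\times\{0\}$. So its cokernel is $\Z^r/\Lambda$. Its determinant is
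\[
c_1\cdots c_r\Big(b+h\sum_j\frac{a_j^2\bar d_j}{c_j}\Big)=c_1\cdots c_r\,h\mu,
\]
which proves (a).

\smallskip
\noindent\underline{Part (b).} Take a term $d$ on the left of \eqref{recip1} with $\xi=b/q$ and $(b,q)=1$. Then $m=bc+q\bar d$. Define $d'$ by the following product in $\mathrm{SL}_2(\Z)$:
\[
\begin{pmatrix}\bar b&*\\ q&b\end{pmatrix}\begin{pmatrix}\bar d&*\\ c&d\end{pmatrix}=\begin{pmatrix}-\overline{d'}&*\\ m&-d'\end{pmatrix}.
\]
Solving for the second factor gives $c=\bar bm+q\overline{d'}$. So $d'$ is a term on the right of \eqref{recip1}, and its value of $\xi$ is $\bar b/q$. Solving for the first factor gives $q=dm+d'c$, that is,
\[
\frac dc+\frac{d'}m=\frac q{cm}.
\]
This relation determines each of the classes $d$ modulo $c$ and $d'$ modulo $m$ from the other. The construction is symmetric in $c$ and $m$, so $d\mapsto d'$ is a bijection. Hence \eqref{recip1} holds term by term.

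\smallskip
\noindent\underline{Part (c).} There is exactly one symmetric matrix of rank one with off-diagonal entries $x_j$. It is $x_1x_2x_3\,v\,v^t$ with $v_j=1/x_j$, and its diagonal entries are $u_j=x_{j'}x_{j''}/x_j$.

It follows that every rational symmetric $X$ with $X_{j'j''}=x_j$ has the form \eqref{Xdef} in exactly one way, up to the sign of $a$. Indeed, $d_j/c_j$ must be $X_{jj}-u_j$ in lowest terms, $a$ must be the primitive vector proportional to $(c_j/x_j)_j$, and then $\mu$ is determined. Changing $d_j$ by $c_j$ changes $X_{jj}$ by $1$. By (a), the condition $\den X=m$ is the same as $\den\xi=m/(|\mu|c_1c_2c_3)$. It also implies that $mX$ is integral. Since $d_j/c_j=X_{jj}-u_j$, the identity \eqref{recip3} holds term by term. \qed

\section{Backward maneuver: proofs of Theorems \ref{thm:exact} and \ref{thm:FE}}\label{sec:back}

\subsection{Step 6: Combining the two dualities}
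For $\ell\in\N^3$ put
\begin{equation}\label{Ydef}
Y_s(\ell)=\sum_{\substack{t\in\Z^3\\ (t_1t_2t_3,q)=1}}\bar\chi_1(t_1)\bar\chi_2(t_2)\bar\chi_3(t_3)\,H_s(\ell,t).
\end{equation}
In this sum
\begin{equation}\label{disc}
D=4\det T(q\ell,t)=t_1t_2t_3-q\sum_j\ell_jt_j^2+4q^3\ell_1\ell_2\ell_3\equiv t_1t_2t_3\pmod q.
\end{equation}
So $D$ is prime to $q$, and in particular nonzero. By Prop.~\ref{prop:conv}, $Y_s(\ell)$ is holomorphic and of polynomial growth in $1/4<\sigma<7/2$.

A star will indicate that $\chi$ is replaced by $\chi^*$. This replaces $\omega$ by $\bar\omega$ and $\bar\chi_j$ by $\bar\chi_j\omega$, and it does not change $M$. We have $4\det T(\ell,t/q)=D/q^3$ and $\omega(|D|)\sgn(D)^K=\omega(t_1t_2t_3)$. Multiplying \eqref{QFE} by the identity of Prop.~\ref{prop:Weber}, we obtain, term by term,
\begin{equation}\label{YFE}
Y_s(\ell)=-q^{3-6s}\,\frac{\gamma(1-s)}{\gamma(s)}\,Y^*_{1-s}(\ell)\qquad(1/4<\sigma<3/4).
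\end{equation}

Suppose that $M=1$. Then $G(\chi_j,t)=\sqrt q\,\epsilon_{\chi_j}\bar\chi_j(t)$ and $Z_s(\f)=\chi(-1)\sqrt q\,\epsilon_\chi^{-1}L(s,\f,\chi)$. For $\lambda_{f_j}=\Delta_j(\cdot,\ell_j)$, Prop.~\ref{prop:master} becomes
\[
L(s,\f,\chi)=\tfrac14\,\epsilon_\chi\epsilon_{\chi_1}\epsilon_{\chi_2}\epsilon_{\chi_3}\,q^{-1-s}\,Y_s(\ell).
\]
By linearity, every $L(s,\f,\chi)$ is holomorphic and of polynomial growth in $\sigma>1/4$. Together with Lem.~\ref{lem:Pet}, this proves Thm.~\ref{thm:exact}.

\subsection{Step 7: Removing the singular terms}
Now let $M$ be arbitrary. For $p\mid M$ define an operator on functions of $\ell$ by
\[
\big(R_1(p)h\big)(\ell)=h(p\ell_1,\ell_2/p,\ell_3/p),
\]
and define $R_2(p)$, $R_3(p)$ by symmetry. These operators commute. We apply only polynomials of bounded degree in them, and only at vectors $\ell$ divisible by so high a power of $M$ that all arguments stay integral.

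Let $\ell'=(p\ell_1,\ell_2/p,\ell_3/p)$ and $t'=(pt_1,t_2,t_3)$. By \eqref{phidef}, $\phi_s(\ell,(x_1/p,x_2,x_3))=p^s\phi_s(\ell',x)$. Moreover $T(q\ell,t')=p\,g\,T(q\ell',t)\,g$ with $g=\diag(1/p,1,1)$. These two matrices have the same Siegel series at all primes not dividing $q$. Therefore, for $5/2<\sigma<7/2$,
\begin{equation}\label{homog}
H_s(\ell,t')=p^{s-1}H_s(\ell',t).
\end{equation}

Substitute $\rho=\chi_j$ and $z(p)=p^sR_j(p)$ in the right side of \eqref{Gauss}, and multiply over $j$. The result is a quotient $\mathcal A_s/\mathcal B_s$ of polynomials in the $R_j(p)$, where
\[
\mathcal B_s=\prod_j\prod_{p\mid M}\big(1-\bar\chi_j^0(p)\,p^{s-1}R_j(p)\big).
\]
Apply $\mathcal B_s$ to Prop.~\ref{prop:master}. By \eqref{homog}, each factor of $\mathcal B_s$ replaces the weight $G(t_j)$ attached to $t_j$ by $G(t_j)-\bar\chi_j^0(p)G(t_j/p)$, where the second term is omitted if $p\nmid t_j$.

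The final weight vanishes at $t_j=0$. Indeed, $G(\chi_j,0)=0$ unless $\chi_j$ is principal, and in that case $M>1$ and $\chi_j^0(p)=1$. A nonzero $t_j$ is uniquely a divisor $n$ of $q^\infty$ times an integer prime to $q$. The sum over $n$ is then finite, and it is evaluated by \eqref{Gauss} and \eqref{homog}. We obtain
\begin{equation}\label{BZ}
\mathcal B_sZ_s=\frac{\chi(-1)}{4q^{2+s}}\,\mathcal A_sY_s.
\end{equation}

\subsection{Step 8: Petersson in reverse}
By Lem.~\ref{lem:Pet}, there is a finite linear combination
\[
\prod_j\lambda_{f_j}(n_j)=\sum_\ell C_\ell\prod_j\Delta_j(n_j,\ell_j).
\]
By \eqref{shift} and the hypothesis on the $f_j$, we may assume that all $\ell_j$ are divisible by any given power of $M$. Write $\langle h\rangle=\sum_\ell C_\ell h(\ell)$. For a polynomial $\mathcal P$ in the $R_j(p)$, let $\mathcal P(\f)$ be its value at $R_j(p)=\theta_{\{j\}}(p)^{-1}$. Using \eqref{shift} again, we find $\langle\mathcal PZ_s\rangle=\mathcal P(\f)Z_s(\f)$.

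Next, split off the part of $n$ dividing $q^\infty$ in the definition of $Z_s(\f)$. By \eqref{Gauss} and \eqref{Einv},
\[
Z_s(\f)=L(s,\f,\chi)\sum_{n\mid M^\infty}\frac{G(\bar\chi,n)\theta_\emptyset(n)}{n^s}=\chi(-1)\,q^{1-s}\,\frac{L(s,\f,\chi)}{E_s(\chi,\theta_\emptyset)}.
\]
We also have $\mathcal A_s(\f)/\mathcal B_s(\f)=q^{3s}\prod_jE_s(\chi_j,\theta_{\{j\}})$. Put $\Lambda(s)=L(s,\f,\chi)\big/\prod_{|I|\le1}E_s(\chi_I,\theta_I)$. Then \eqref{BZ} gives
\begin{equation}\label{key}
\langle\mathcal P\mathcal A_sY_s\rangle=4q^3\,\mathcal P(\f)\,\mathcal B_s(\f)\,\frac{L(s,\f,\chi)}{E_s(\chi,\theta_\emptyset)}=4q^{3-3s}\,\mathcal P(\f)\,\mathcal A_s(\f)\,\Lambda(s).
\end{equation}
Neither $\mathcal A_s(\f)$ nor $\mathcal B_s(\f)$ vanishes identically in $s$. So \eqref{key} continues $L(s,\f,\chi)$ meromorphically to $\sigma>1/4$, and it then holds throughout $1/4<\sigma<7/2$.

Let $1/4<\sigma<3/4$. Apply $\mathcal A_s\mathcal A^*_{1-s}$ and then $\langle\cdot\rangle$ to \eqref{YFE}, and use \eqref{key} on both sides. After cancelling $\mathcal A_s(\f)\mathcal A^*_{1-s}(\f)$ we get
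\[
\Lambda(s)=-\frac{\gamma(1-s)}{\gamma(s)}\,\Lambda^*(1-s).
\]
If $I^c$ is the complement of $I$, then $\chi^*_I=\bar\chi_{I^c}$ and $\theta_I=\theta_{I^c}^{-1}$. By \eqref{Einv},
\[
\prod_{|I|\le1}E_{1-s}(\chi_I^*,\theta_I)^{-1}=(-1)^K\prod_{|I|\ge2}E_s(\chi_I,\theta_I).
\]
This proves \eqref{FE}, and with it the continuation to $\C$.

For $2h\in\Z$, the ratio $\Gamma(1-s+h)/\Gamma(s+h)$ changes at most by a sign under $h\mapsto-h$. Hence $\gamma(1-s)/\gamma(s)$ is holomorphic in $\sigma<1$. The last assertion of Thm.~\ref{thm:FE} now follows from Step~6 and Stirling's formula. \qed

\section{Proofs of Corollaries \ref{cor:Vor} and \ref{cor:cube}}

Nonzero cusp forms of level $1$ have even weight at least $12$. If $q>1$, take the $\psi_j$ principal modulo $q$. Then $M=1$, and Thm.~\ref{thm:FE} with Lem.~\ref{lem:cov} gives \eqref{FE1}, holomorphy and polynomial growth.

For the trivial character, write $L(s)=L(s,f_1\times f_2\times f_3)$. Let $p$ be any prime, and write $\lambda_{f_j}(p)=\kappa_j+\kappa_j^{-1}$. The form of level $p$ with coefficients $\lambda_{f_j}(n)-\kappa_j^{-1}\lambda_{f_j}(n/p)$ satisfies the hypothesis of Thm.~\ref{thm:FE} with $\kappa_j(p)=\kappa_j$. Apply that theorem with modulus $M=p$ and all characters principal. The numbers $\theta_I(p)$ are the eight Satake parameters of $L(s)$. So $\prod_IE_s(\chi_I,\theta_I)=L_p(1-s)/L_p(s)$, where $L_p$ is the missing Euler factor. This gives \eqref{FE1}.

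We next show that $L(s)$ is entire. By \eqref{FE1} it suffices to exclude a pole $s_0$ with $\re s_0\ge1/2$. By \eqref{key} with $\mathcal P=1$, the function
\begin{equation}\label{cleared}
L(s)\prod_I\big(1-\theta_I(p)p^{-s}\big)\big(1-\theta_I(p)p^{s-1}\big)
\end{equation}
is holomorphic and of polynomial growth in $\sigma>1/4$. Deligne's theorem \cite{De} gives $|\theta_I(p)|=1$. So for every prime $p$, the number $p^{1-s_0}$ is one of the algebraic numbers $\theta_I(p)$, and $\re s_0=1$.

By the six exponentials theorem \cite[Chp.~II]{La}, the numbers $2^z,3^z,5^z$ are all algebraic only if $z\in\Q$. Hence $s_0=1$, and for every $p$ some $\theta_I(p)$ equals $1$. This implies
\[
\lambda_{f_1}(p)^2+\lambda_{f_2}(p)^2+\lambda_{f_3}(p)^2-4=\lambda_{f_1}(p)\lambda_{f_2}(p)\lambda_{f_3}(p).
\]
Let $\mathbb E$ be the number field generated by the Fourier coefficients of the $f_j$. As the weights are even, the left side lies in $\mathbb E$ and the right side in $\sqrt p\,\mathbb E$. So both vanish for all large $p$, and $\sum_j\lambda_{f_j}(p)^2=4$. But the classical bound $\sum_{n\le x}\lambda_{f_j}(n)^2\ll x$ gives
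\[
\sum_p\lambda_{f_j}(p)^2p^{-\sigma}\le\log\frac1{\sigma-1}+O(1)\qquad(\sigma\to1^+).
\]
Summing over $j$ yields $4\le3$, a contradiction. Thus $L(s)$ is entire. It inherits polynomial growth from \eqref{cleared}, by the maximum principle near the zeros of the finite product.

For every $q\ge1$, the formula \eqref{Vor} follows by Mellin inversion, on moving the contour from $\sigma=3$ to $\sigma=-2$ and applying \eqref{FE1}. This proves Cor.~\ref{cor:Vor}.

Finally,
\[
L(s,f\times f\times f\times\chi)=L(s,\operatorname{sym}^3f\times\chi)\,L(s,f\times\chi)^2.
\]
It is shown in \cite[Cor.~1.3]{KL1}, also by the trace formula, that $(q/2\pi)^s\Gamma(s+\frac{k-1}2)L(s,f\times\chi)$ satisfies its functional equation with root number $i^k\epsilon_\chi^2$. Dividing \eqref{FE1} by the square of that equation gives Cor.~\ref{cor:cube}. \qed

\appendix

\section{Analytic continuation and polynomial growth}\label{app}

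We call a vector field on $\mathbb S$ \emph{affine} if it has the form $X\mapsto B+AX+XA^t$, and \emph{linear} if moreover $B=0$. Put $n_0=\min_j(k_j-K-2\re\beta)$.

\begin{lemma}\label{lem:Phi}
The following hold locally uniformly in $(\alpha,\beta)$.
\begin{enumerate}
\item[(a)] If $0\le n<n_0$, then $\varphi_\beta\in C^n(\mathcal L)$, and $V_1\cdots V_n\Phi_{\alpha,\beta}\ll|N|^{-\re(\alpha+\beta)}$ for affine $V_1,\dots,V_n$.
\item[(b)] If $n_0>4$ and $\re(\alpha+\beta)>3$, then $\widehat\Phi_{\alpha,\beta}(T)$ is holomorphic in $(\alpha,\beta)$ and $O((1+\|T\|)^{-4})$.
\item[(c)] If $n_0>8$ and $\re(\alpha+\beta)>3/2$, then $\Phi_{\alpha,\beta}\in L^2(\mathbb S)$. On $\det T\ne0$, its Fourier transform is continuous in $T$, holomorphic in $(\alpha,\beta)$, and $O(|\det T|^{-1}(1+\|T\|)^{-4})$. The same holds for $\Xi_{\alpha,\beta}$, with no condition on $n_0$.
\end{enumerate}
\end{lemma}

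\begin{proof}
(a) Put $\varrho_j=|S_j|/2$. The orthogonality of rows $j'$ and $j''$ of $S$ gives $\varrho_{j'}\varrho_{j''}\le\varrho_j$. Where $S_1S_2S_3\ne0$, a derivative of $\varphi_\beta$ of order at most $n$ is
\begin{equation}\label{derbd}
\ll(1+|\beta|)^n\,e^{\pi|\im\beta|/2}\max\prod_j\varrho_j^{e_j},
\end{equation}
because $\re\Theta\ge0$. The maximum is over $e_j=-\re\beta-k_j-n_j$ with $n_j\ge0$ and $\sum_j n_j\le n$. These exponents satisfy $e_{j'}+e_{j''}\ge n_0-n>0$. Hence
\[
\prod_j\varrho_j^{e_j}=\prod_j\Big(\frac{\varrho_{j'}\varrho_{j''}}{\varrho_j}\Big)^{(e_{j'}+e_{j''})/2}\le(\varrho_1\varrho_2\varrho_3)^{(n_0-n)/2}.
\]
So all these derivatives tend to zero as $S_1S_2S_3\to0$, and $\varphi_\beta\in C^n(\mathcal L)$.

We have $(1-iX)^{-1}=(S+1)/2$ and $X(1-iX)^{-1}=(S-1)/2i$. Thus for affine $V$, both $VS$ and $V\log N$ are polynomials in $S$. This gives the stated bound.

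(b) The function $|N|^{-u}$ is integrable over $\mathbb S$ for $u>3$ \cite[Thm.~2.1.1]{Hua}. Use (a) and integrate by parts four times.

(c) Let $\Psi$ be $\widehat\Phi_{\alpha,\beta}$ times a monomial in $T$ of degree at most $4$. By (a) and Plancherel's theorem, $V_1\cdots V_n\Psi\in L^2(\mathbb S)$ for linear $V_1,\dots,V_n$ and $n\le4$.

Write $T=O\diag(l_1,l_2,l_3)O^t$, with $O$ orthogonal and $|l_1|\ge|l_2|\ge|l_3|>0$. Let $g$ range over a fixed compact neighbourhood of $1$ in the group of lower triangular matrices with positive diagonal. The map $g\mapsto Og\diag(l_j)g^tO^t$ is injective, and its Jacobian is $\asymp|l_1^3l_2^2l_3|\ge|\det T|^2$. It takes right invariant vector fields to linear ones with bounded coefficients. Sobolev's inequality in six variables therefore gives
\[
|\Psi(T)|\ll|\det T|^{-1}\max_{n\le4}\|V_1\cdots V_n\Psi\|_2,
\]
where $V_1,\dots,V_n$ range over a fixed basis. This proves the bound and the continuity. The functions $V_1\cdots V_n\Psi$ depend holomorphically on $(\alpha,\beta)$ as elements of $L^2$, so it also proves the holomorphy. The same argument applies to $\Xi_{\alpha,\beta}$.
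\end{proof}

For $\Phi_s$ we have $\alpha+\beta=2s+1$ and $n_0=\min_jk_j-1-2\sigma\ge11-2\sigma$. For the parameters \eqref{deform} we have $n_0\ge10$.

\begin{lemma}\label{lem:W}
Fix $\ell\in\R_{>0}^3$.
\begin{enumerate}
\item[(a)] Let $1<\sigma<7/2$. Then $\phi_s(\ell,\cdot)$ extends continuously to $\R^3$, and $\sum_{x'\in x+q\Z^3}|\phi_s(\ell,x')|$ converges uniformly for $x\in[0,q]^3$. Moreover $W_s(\ell,t)\ll(1+|t|)^{-4}$.
\item[(b)] Let $1/4<\sigma<3/2$ and $\det T(\ell,t)\ne0$. Then $W_s(\ell,t)$ is holomorphic in $s$, and $W_s(\ell,t)\ll|\det T(\ell,t)|^{-1}(1+|t|)^{-4}$.
\end{enumerate}
On closed substrips, the implied constants grow polynomially in $|s|$.
\end{lemma}

\begin{proof}
By Fourier inversion in \eqref{closed}, $\phi_s(\ell,x)$ is a constant multiple of
\[
\int_{\R^3}\Phi_s(X)\,e\Big(-\sum_j\ell_jX_{jj}\Big)\,dX_{11}\,dX_{22}\,dX_{33}.
\]
The integrand is continuous and $O(|N|^{-1-2\sigma})$. This majorant is integrable over $\mathbb S$, and it changes by a bounded factor under bounded translations of $X$. This proves the assertions on $\phi_s$. Those on $W_s$ follow from \eqref{PhiW} and Lem.~\ref{lem:Phi}. As for the dependence on $s$, we have $|\Xi_{K-w,-w}|=|N|^{-1-2\sigma}$, and the factor $\Gamma(w)$ in \eqref{closed} cancels the exponential in \eqref{derbd}.
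\end{proof}

\begin{prop}\label{prop:conv}
The series \eqref{Ydef} converges absolutely and locally uniformly in $1/4<\sigma<7/2$. Its sum grows polynomially in $|s|$ on closed substrips.
\end{prop}

\begin{proof}
For the matrices in \eqref{Ydef}, $\mathcal Q$ is a Dirichlet polynomial. It is $O(1)$ for $\sigma\ge3/2+\varepsilon$ by \eqref{Qdef}. By \eqref{QFE}, it is $O(|D|^{2+2\varepsilon})$ on $\sigma=-1/2-\varepsilon$. Between these lines it is $O(|D|^{3/2-\sigma+\varepsilon})$ by convexity.

Use Lem.~\ref{lem:W}(a) for $\sigma\ge5/4$ and Lem.~\ref{lem:W}(b) for $\sigma\le5/4$. Since $1\le|D|\ll|t|^3$ by \eqref{disc}, in both ranges
\[
H_s(\ell,t)\ll|D|^{1/4+\varepsilon}\,|t|^{-4}\ll|t|^{-13/4+3\varepsilon},
\]
with polynomial dependence on $s$. For small $\varepsilon$ this is summable over $\Z^3\setminus\{0\}$.
\end{proof}

\end{document}
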